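\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bs}{\mathbf s}

\begin{document}

\title[Concentration on segments]{A short proof of boundary concentration on segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
\[
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad
\partial_\nu u=0\quad\text{on }\partial\Omega,
\]
in a smooth bounded planar domain. For $p>2$, Ao, Chan and Wei found solutions
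whose spikes fill a boundary segment on which the curvature is uniformly convex
and has equal end values. We give a short proof of their theorem. An exact flux
identity makes the reduced equations telescope, so that a first approximation
and Brouwer's theorem suffice. The proof covers every $p>1$, does not use
convexity, and gives an explicit formula for the gaps between the spikes.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction and Main Results}
Let $\Omega\subset\R^2$ be a smooth bounded domain with outer unit normal $\nu$,
and let $p>1$. We are concerned with the problem
\begin{equation}\label{p}
\begin{cases}
\ve^2\Delta u-u+u^p=0,\quad u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for small $\ve>0$. It comes from models of chemotaxis and pattern formation, and
its study goes back to Lin, Ni and Takagi \cite{lnt}.

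Ni and Takagi \cite{nt1,nt2} showed that a least energy solution has a single
spike, which approaches a maximum point of the boundary curvature. Near a strict
local minimum of the curvature, Gui, Wei and Winter \cite{gww} placed clusters of
any fixed number of spikes. Solutions whose number of interior spikes grows as
$\ve\to0$ were found in \cite{lnw,awz}. Concentration on curves is also possible:
see \cite{mm} for the whole boundary and \cite{wy} for a chord of the domain.

Ao, Chan and Wei \cite{acw} discovered that solutions can concentrate on a
boundary arc with two free ends. Let $\gamma=\gamma([0,b])$ be a simple arc of
$\partial\Omega$, parametrized by arc length. We continue the parametrization
along $\partial\Omega$ beyond the end points, and write $H(s)$ for the curvature
at $\gamma(s)$, with the sign that is positive for a disc. Their hypothesis is

\medskip
\noindent$(H_1)$\quad $H''\ge c_0>0$ on $[0,b]$, and $H(0)=H(b)$.
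\medskip

The purpose of this paper is to give a simple proof of their main theorem,
\cite[Theorem 1.1]{acw}, which is the case $p>2$ of the following statement.

\begin{theorem}\label{main}
Let $p>1$ and let $\gamma$ satisfy $(H_1)$. For every sufficiently small $\ve$,
problem \eqref{p} has a boundary spike solution $u_\ve$, and these solutions
concentrate on $\gamma$ as $\ve\to0$. That is, $u_\ve\to0$ locally uniformly in
$\overline\Omega\setminus\gamma$, and every point of $\gamma$ is a limit of
centers of spikes of $u_\ve$.
\end{theorem}

We shall only use the following consequence of $(H_1)$:

\medskip
\noindent$(H_0)$\quad $H(s)<H(0)=H(b)$ for $0<s<b$, and $H'(0)<0<H'(b)$.

\subsection{Description of the construction}
The profile of a spike is the unique positive radial decaying solution $w$ of
$\Delta w-w+w^p=0$ in $\R^2$. We write both $w(y)$ and $w(|y|)$. It is known
\cite{gnn,k} that $w'(r)<0$ for $r>0$ and that, for some $A>0$,
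\begin{equation}\label{w}
w(r)=(A+o(1))\,r^{-1/2}e^{-r},\qquad w'(r)=-(1+o(1))\,w(r)
\qquad\text{as }r\to\infty.
\end{equation}
Two positive constants will measure the effects of interaction and of curvature:
\[
\alpha=\sqrt{2\pi}\,A,\qquad \beta=\frac23\int_0^\infty w'(r)^2r^2\,dr.
\]
Put $\ell=|\ln\ve|$. Theorem \ref{main} is a consequence of a more precise result.

\begin{theorem}\label{precise}
Let $p>1$ and let $\gamma$ satisfy $(H_0)$. Let $k=k_\ve$ be any integers with
$k\ve\ell\to b$, for instance $k=[b/|\ve\ln\ve|]$, and set
\[
\eta=|k\ve\ell-b|+\frac{\ln\ell}{\ell}.
\]
For every sufficiently small $\ve$ there are numbers $s_1<\dots<s_k$ and a
solution $u_\ve$ of \eqref{p} such that, uniformly in $x\in\overline\Omega$ and in $i$,
\begin{align}
u_\ve(x)&=\sum_{j=1}^k w\Big(\frac{x-\gamma(s_j)}{\ve}\Big)+o(1),\label{profile}\\
s_i&=\frac{ib}{k}+O(\eta),&&1\le i\le k,\label{position}\\
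w\Big(\frac{s_{i+1}-s_i}{\ve}\Big)&=\Big(\frac\beta\alpha+o(1)\Big)\frac{\ve}{\ell}
\Big(H(0)-H\Big(\frac{ib}{k}\Big)\Big),&&1\le i<k.\label{gaps}
\end{align}
Formula \eqref{profile} remains true if each summand $W$ is replaced by its
Neumann projection $\mathcal PW$, the solution of $\ve^2\Delta v-v+W^p=0$ in
$\Omega$ with $\partial_\nu v=0$ on $\partial\Omega$.
\end{theorem}

\begin{remark}
The number of spikes and the profile are those of \cite[Theorem 1.2]{acw}.
Formula \eqref{gaps} determines every gap up to $o(\ve)$, and it implies the
spacing estimates stated there: the left side of \eqref{gaps} is $O(\ve/\ell)$,
all gaps are at least $(1+o(1))\ve\ell$, and the two end gaps are
$(2+o(1))\ve\ell$. In \cite{acw} the centers are sought in an auxiliary set,
defined by the solution of an ODE and by bounds on the second differences of the
$s_i$. We do not use that set and make no assertion about it. The positions are
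described here by \eqref{position} and \eqref{gaps}.
\end{remark}

\begin{remark}
As in \cite{acw}, the chain may overshoot the ends of $\gamma$ by a distance
tending to zero. This can be avoided with slightly fewer spikes. For $c<H(0)$
close to $H(0)$, the set $\{s\in[0,b]:H(s)\le c\}$ is a subinterval of $(0,b)$
satisfying $(H_0)$. Applying Theorem \ref{precise} to these intervals, and letting
$c$ increase to $H(0)$ slowly as $\ve\to0$, gives Theorem \ref{main} with all
centers on $\gamma$ itself.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{precise}}
A Liapunov--Schmidt reduction leaves one equation for each spike, which balances
the attraction of its two neighbors against the derivative of the curvature. In
the middle of the chain each attraction has size $\ve/\ell$, while their
difference must be of order $\ve^2$. In \cite{acw} every equation is therefore
computed up to $O(\ve^3)$. This takes a second order expansion of the projected
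spikes, a further expansion of the remainder, and cancellations by parity. The
resulting system is then compared with an overdetermined ODE.

We avoid these steps by cutting a collar of the boundary into cells, one for each
spike, and testing the equation in each cell with the tangential derivative of
the solution itself. The $i$-th equation becomes
\[
T_{i-1}-T_i-\beta\ve^2H'(s_i)=o(\ve^2),\qquad T_0=T_k=0,
\]
where $T_i$ is the flux through the wall between cells $i$ and $i+1$. Rough
estimates now suffice, for two reasons. First, the curvature term comes out of an
exact identity with the factor $\ve^2$ already in front. Second, the same number
$T_i$ appears in two consecutive equations. We can thus add up the equations
\emph{before} approximating $T_i$, and then we only need $T_i$ up to a factor
$1+o(1)$. The summed system is diagonal to leading order, and Brouwer's theorem
solves it.

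The chain of spikes, its balance law and the use of partial sums are due to
\cite{acw}. Flux formulas of this kind, related to work of Kusner and of Schoen,
guide the construction by Butscher and Mazzeo \cite{bm} of constant mean curvature
surfaces along a geodesic segment, which motivated \cite{acw}. The use of local
Pohozaev identities to remove the multipliers of a reduction is known from Peng,
Wang and Yan \cite{pwy}. In one dimension, long chains of spikes were described
through their adiabatic profiles by Felmer, Mart\'{\i}nez and Tanaka \cite{fmt}.
The reduction in a weighted supremum norm is standard, compare \cite{lnw,awz}.
Our contribution is to combine it with the flux as described above. No result of
\cite{acw} is used.

Section \ref{tech} introduces the approximate solution, and Section \ref{ls}
carries out the reduction. The reduced equations are derived in Section \ref{red}
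and solved in Section \ref{solve}. The linear estimate is proved in the Appendix.

\section{Technical Analysis}\label{tech}

From now on $\ve$ is small, and all constants and error terms are uniform in the
index $i$ and in the configuration of spikes. We fix
\[
\theta=\min\{p-1,1\},\qquad \mu=1-\theta/2\in[1/2,1).
\]
Apart from standard elliptic theory, we quote only \eqref{w} and the
nondegeneracy of $w$ (see \cite{k} and \cite[Lemma 4.2]{nt2}):
\begin{equation}\label{nondeg}
\{\phi\in H^2(\R^2):\Delta\phi-\phi+pw^{p-1}\phi=0\}
=\operatorname{span}\{\partial_1w,\partial_2w\}.
\end{equation}

In $\Omega_\ve=\ve^{-1}\Omega$ we look for zeros of
\[
S(u)=\Delta u-u+u_+^p
\]
with $\partial_\nu u=0$. For a small fixed $\delta>0$, the Fermi coordinates
$y=(\sigma,t)$ given by
\[
z=\Phi(y)=\ve^{-1}\gamma(\ve\sigma)-t\,\nu(\gamma(\ve\sigma)),\qquad
-2\delta\le\ve\sigma\le b+2\delta,\quad 0\le\ve t\le\delta,
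\]
form a chart of $\overline\Omega_\ve$ which is bi-Lipschitz uniformly in $\ve$.
We identify $z$ with $y$. In this chart $\partial_\nu=-\partial_t$ on $\{t=0\}$,
the area element is $a\,dy$, and
\begin{equation}\label{lap}
\Delta u=\frac1a\Big(\frac{u_\sigma}{a}\Big)_\sigma+\frac1a(au_t)_t,\qquad
a=1-\ve tH(\ve\sigma).
\end{equation}

Our configuration space $\Lambda$ consists of all
$\bs=(s_1,\dots,s_k)\in[-\delta,b+\delta]^k$ such that
\[
\ell\le L_i\le2\ell\quad(1\le i<k),\qquad\text{where }
q_i=s_i/\ve,\quad L_i=q_{i+1}-q_i.
\]
For $\bs\in\Lambda$ let $m_0=q_1-4\ell$, $m_k=q_k+4\ell$ and
$m_i=(q_i+q_{i+1})/2$ for $1\le i<k$. The cells are the rectangles
\[
\cC_i=[m_{i-1},m_i]\times[0,4\ell],\qquad\text{with union }
\cR=[m_0,m_k]\times[0,4\ell].
\]
Set $P_i=\Phi(q_i,0)$, $r_i=|y-(q_i,0)|$ and $d(z)=\min_i|z-P_i|$. Let $\rho$ and
$\rho'$ be the smallest and the second smallest of the $r_i$, so that
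$\rho+\rho'\ge\ell$. On a half disc $\{r_i\le C\ell\}$, the matrix $D\Phi$ is
within $O(\ve\ell)$ of a constant orthogonal matrix. Hence
\begin{equation}\label{dist}
|z-P_i|=r_i+O(\ve\ell^2)\quad\text{if either distance is at most }6\ell.
\end{equation}
Since $\rho\le\sqrt{32}\,\ell$ in $\cR$, we have $d=\rho+o(1)$ there. We use the norm
\[
\|f\|_*=\sup_{\Omega_\ve}e^{\mu d}|f|.
\]

Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,3]$ and to
$0$ on $[4,\infty)$. Define
\[
W_i=w(r_i),\qquad w_i=\chi(r_i/\ell)\,W_i,\qquad U=\sum_{i=1}^kw_i.
\]
Each $w_i$ is supported in $\cR$ and is extended by zero. It is even in $t$, so
$\partial_\nu U=0$. A point lies in at most nine of the supports. By \eqref{w} and
the equation of $w$,
\begin{equation}\label{cut}
|D^jw_i|\le Ce^{-r_i},\qquad
|D^j(w_i-W_i)|\le Ce^{-r_i}\mathbf 1_{\{r_i\ge3\ell\}},\qquad j=0,1,2.
\end{equation}
In particular $U+|\nabla U|\le Ce^{-d}$.

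\begin{lemma}\label{error}
For $\bs\in\Lambda$ we have $\|S(U)\|_*\le C\ve^{3\theta/4}$.
\end{lemma}

\begin{proof}
It suffices to work in $\cR$. There the coefficients of $\Delta-\Delta_y$ are
$O(\ve\ell)$, so \eqref{cut} gives
\[
|\Delta w_i-w_i+w_i^p|\le Ce^{-r_i}\big(\ve\ell+\mathbf 1_{\{r_i\ge3\ell\}}\big)
\le C\big(\ve\ell+\ve^{3\theta/2}\big)e^{-\mu\rho}.
\]
At each point at most nine of these terms are nonzero. Next, if $r_i=\rho$ at the
point considered, then
\begin{equation}\label{inter}
0\le U^p-\sum_jw_j^p\le pU^{p-1}(U-w_i)\le Ce^{-\theta\rho-\rho'}
\le C\ve^{3\theta/4}e^{-\mu\rho}.
\end{equation}
The last step uses
$\theta\rho+\rho'=\mu\rho+\frac{3\theta}4(\rho+\rho')+(1-\frac{3\theta}4)(\rho'-\rho)$.
Adding these estimates proves the lemma.
\end{proof}

\section{Liapunov--Schmidt Reduction}\label{ls}

Let $X=\{\phi\in W^{2,4}(\Omega_\ve):\partial_\nu\phi=0\}$ and
$\cL=\Delta-1+pU^{p-1}$. As approximate kernel elements we take
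\[
Z_i=\zeta(\sigma-q_i,t),\qquad \zeta(y)=\chi(4|y|)\,\partial_1w(y).
\]
Then $Z_i\in X$, its support lies in $\{r_i\le1\}\subset\cC_i$, and
$\int_{\R^2_+}\zeta\,\partial_1w>0$.

\subsection{Linear projected problem}
The following result is proved in the Appendix.

\begin{proposition}\label{linear}
For $\bs\in\Lambda$ and $f\in C(\overline\Omega_\ve)$, the problem
\begin{equation}\label{lin}
\cL\phi=f+\sum_{i=1}^kc_iZ_i,\qquad \int_{\Omega_\ve}\phi Z_i=0\quad(1\le i\le k)
\end{equation}
has a unique solution $(\phi,c)\in X\times\R^k$, and
$\|\phi\|_*+\|\nabla\phi\|_*+\max_i|c_i|\le C\|f\|_*$.
\end{proposition}

\subsection{Nonlinear projected problem}

\begin{proposition}\label{nonlinear}
For $\bs\in\Lambda$ there is $(\phi,c)\in X\times\R^k$ such that $u=U+\phi$ belongs
to $C^2(\overline\Omega_\ve)$ and
\begin{equation}\label{nonlin}
S(u)=\sum_{i=1}^kc_iZ_i,\qquad \|\phi\|_*+\|\nabla\phi\|_*\le C\ve^{3\theta/4}.
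\end{equation}
The map $\bs\mapsto(u,c)\in C^1(\overline\Omega_\ve)\times\R^k$ is continuous.
\end{proposition}

\begin{proof}
Write $S(U+\phi)=S(U)+\cL\phi+N(\phi)$, where
$N(\phi)=(U+\phi)_+^p-U^p-pU^{p-1}\phi$. The function $\tau\mapsto\tau_+^{p-1}$ is
$\theta$-H\"older on bounded sets. So for $\|\phi\|_*,\|\psi\|_*\le1$,
\[
\|N(\phi)-N(\psi)\|_*\le C(\|\phi\|_*+\|\psi\|_*)^\theta\|\phi-\psi\|_*.
\]
Consider the map sending $\phi$ to the solution of \eqref{lin} with
$f=-S(U)-N(\phi)$. By Lemma \ref{error} and Proposition \ref{linear}, it is a
contraction of the ball $\|\phi\|_*\le M\ve^{3\theta/4}$ of
$C(\overline\Omega_\ve)$, if $M$ is a large constant. Its fixed point satisfies
\eqref{nonlin}, and $u\in C^2(\overline\Omega_\ve)$ by Schauder theory.

Now fix $\ve$ and let $\bs^n\to\bs$. The corresponding pairs $(\phi^n,c^n)$ are
bounded in $X\times\R^k$, hence precompact in $C^1\times\R^k$. Any limit is a fixed
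point for $\bs$, in the ball belonging to $\bs$. Uniqueness of that fixed point
gives the continuity.
\end{proof}

\section{The Reduced Problem}\label{red}

Let $\bs\in\Lambda$, and let $u=U+\phi$ be given by Proposition \ref{nonlinear}. In
$\cC_i$ we have $r_j\ge\ell/2$ for $j\ne i$. So \eqref{cut} and \eqref{nonlin} yield
\begin{equation}\label{cell}
\|u-W_i\|_{C^1(\cC_i)}\le C\ve^{\theta/2}.
\end{equation}
Define
\[
F_i(\bs)=\int_{\cC_i}S(u)\,u_\sigma\,a\,dy=c_i\int_{\cC_i}Z_i\,u_\sigma\,a\,dy.
\]
These functions are continuous on $\Lambda$. By \eqref{cell}, the last integral
tends to $\int_{\R^2_+}\zeta\,\partial_1w>0$. Hence, if all $F_i$ vanish, then
$S(u)=0$. In that case $\Delta u-u\le0$ and $u\not\equiv0$, so $u>0$ by the maximum
principle and Hopf's lemma. We have thus reduced \eqref{p} to the system
\begin{equation}\label{system}
F_1(\bs)=\dots=F_k(\bs)=0.
\end{equation}

To compute $F_i$, we introduce
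\[
Q=\frac{u_t^2}{2}-\frac{u_\sigma^2}{2a^2}+\frac{u^2}2-\frac{u_+^{p+1}}{p+1},
\qquad T(\sigma)=\int_0^{4\ell}aQ\,dt.
\]
Let $T_i=T(m_i)$ for $1\le i<k$, and $T_0=T_k=0$.

\begin{lemma}\label{balance}
For $1\le i\le k$,
\[
F_i=T_{i-1}-T_i-\beta\ve^2H'(s_i)+O(\ve^{2+\theta/4}).
\]
\end{lemma}

\begin{proof}
From \eqref{lap} we get the pointwise identity
\[
a\,S(u)\,u_\sigma=-aQ_\sigma+(au_\sigma u_t)_t
=-(aQ)_\sigma+a_\sigma Q+(au_\sigma u_t)_t.
\]
We integrate it over $\cC_i$. Since $u_t=0$ at $t=0$ and
$a_\sigma=-\ve^2tH'(\ve\sigma)$,
\begin{equation}\label{flux}
F_i=T(m_{i-1})-T(m_i)-\ve^2\int_{\cC_i}tH'(\ve\sigma)Q\,dy
+\int_{m_{i-1}}^{m_i}(au_\sigma u_t)\big|_{t=4\ell}\,d\sigma.
\end{equation}
On the top and the two lateral sides of $\cR$ we have $\rho\ge4\ell$, and so
$|u|+|\nabla u|\le Ce^{-4\mu\ell}\le C\ve^2$. Therefore $T(m_0)$, $T(m_k)$ and the
last integral in \eqref{flux} are $O(\ve^4\ell)$.

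In the polar coordinates $y=(r\cos\varphi,r\sin\varphi)$, the expression $Q$ with
$u=w$ and $a=1$ is
\[
Q_0=\tfrac12w'(r)^2(\sin^2\varphi-\cos^2\varphi)+g(r),\qquad
g=\frac{w^2}2-\frac{w^{p+1}}{p+1}.
\]
By \eqref{cell}, $Q=Q_0(\sigma-q_i,t)+O(\ve^{\theta/2})$ in $\cC_i$. Moreover
$H'(\ve\sigma)=H'(s_i)+O(\ve\ell)$ there, and $|Q_0|\le Ce^{-2r}$. The cell has
sides at most $5\ell$ and contains $\{r_i\le\ell/2\}$. Thus
\[
\int_{\cC_i}tH'(\ve\sigma)Q\,dy=H'(s_i)\int_{\R^2_+}tQ_0\,dy+O(\ve^{\theta/2}\ell^3).
\]
It remains to evaluate the constant. Let $I=\int_0^\infty w'^2r^2\,dr$. The
equation of $w$ gives $(\frac12w'^2-g)'=-w'^2/r$. Multiplying by $r^3$ and
integrating, we find $\int_0^\infty gr^2\,dr=I/6$. Hence
\[
\int_{\R^2_+}tQ_0\,dy=\frac I2\int_0^\pi\sin\varphi\,(\sin^2\varphi-\cos^2\varphi)\,d\varphi
+2\cdot\frac I6=\frac{2I}3=\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{neck}
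For $1\le i<k$ we have $T_i=(\alpha+o(1))\,w(L_i)$.
\end{lemma}

\begin{proof}
Write $L=L_i$ and $h=e^{-L/2}$, so that $\ve\le h\le\ve^{1/2}$. We work on the wall
$\sigma=m_i$, $0\le t\le4\ell$. There
\[
r_i=r_{i+1}=r:=\sqrt{L^2/4+t^2},\qquad r_j\ge L/2+\ell\quad(j\ne i,i+1).
\]
By \eqref{cut}, the function $U-W_i-W_{i+1}$ and its gradient are $O(\ve h)$. By
\eqref{nonlin},
\[
|\phi|+|\nabla\phi|\le C\ve^{3\theta/4}h^{1-\theta/2}\le C\ve^{\theta/4}h.
\]
Put $v(t)=w(r)$, and note that $|v|+|v'|\le Ch$. The sum $W_i+W_{i+1}$ is symmetric
about the wall, so
\[
(u,u_t,u_\sigma)=(2v,2v',0)+O(\ve^{\theta/4}h).
\]
Since $a=1+O(\ve\ell)$ and $u_+^{p+1}\le C\ve^{\theta/2}h^2$, it follows that
\begin{equation}\label{Ti}
T_i=2\int_0^{4\ell}(v^2+v'^2)\,dt+O(\ve^{\theta/4}\ell\,e^{-L}).
\end{equation}
Substitute $t=\sqrt L\,\tau$. The quantity $r-L/2=t^2/(r+L/2)$ is at least
$\tau^2/5$ on the wall, and it tends to $\tau^2$ for fixed $\tau$. Also
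$|v'|\le Cvt/r$. By \eqref{w}, the function $Le^L(v^2+v'^2)$ therefore tends to
$2A^2e^{-2\tau^2}$ and is bounded by $Ce^{-2\tau^2/5}$. By dominated convergence,
the first term of \eqref{Ti} equals
\[
(4A^2+o(1))\,L^{-1/2}e^{-L}\int_0^\infty e^{-2\tau^2}d\tau=(\alpha+o(1))\,w(L).
\]
The second term is $o(w(L))$.
\end{proof}

\section{Solving the nonlinear system}\label{solve}

We take as unknowns the position of the first spike and the ratios of the
interactions to their expected values. Set
\[
\xi_i=\frac{ib}k,\qquad n_i=\min\{i,k-i\},\qquad B=\frac{\beta k\ve^2}{b},\qquad
\omega_i=\frac B\alpha\big(H(0)-H(\xi_i)\big).
\]
By $(H_0)$, the function $H(0)-H(\xi)$ is comparable to $\min\{\xi,b-\xi\}$ on
$[0,b]$. Hence
\begin{equation}\label{omega}
C^{-1}\ve^2n_i\le\omega_i\le C\ve^2n_i,\qquad1\le i<k.
\end{equation}
To each point $(s_1,\lambda_1,\dots,\lambda_{k-1})$ of the box
\[
\cB=[-\sqrt\eta,\sqrt\eta\,]\times[1/2,2]^{k-1}
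\]
we associate the configuration $\bs$ defined by
\[
w(L_i)=\lambda_i\omega_i,\qquad s_{i+1}=s_i+\ve L_i.
\]

\begin{lemma}\label{admissible}
This defines a continuous map $\cB\to\Lambda$, and $s_i=s_1+\xi_i+O(\eta)$.
\end{lemma}

\begin{proof}
By \eqref{omega}, $C^{-1}\ve^2\le\lambda_i\omega_i\le C\ve/\ell$. So \eqref{w} gives
$w(2\ell)<\lambda_i\omega_i<w(\ell)$. As $w$ is strictly decreasing, $L_i$ is well
defined, is continuous in $\lambda_i$, and lies in $(\ell,2\ell)$. Taking logarithms
and using $k\ve\ell\to b$, we get
\[
L_i=-\ln(\ve^2n_i)+O(\ln\ell)=\ell+\ln(k/n_i)+O(\ln\ell).
\]
Since $\sum_{i<k}\ln(k/n_i)\le2\ln(k^k/k!)\le2k$, we have
$\ve\sum_i|L_i-\ell|\le C\ve k\ln\ell\le C\eta$. Thus
$s_i=s_1+(i-1)\ve\ell+O(\eta)=s_1+\xi_i+O(\eta)$. In particular
$s_i\in[-\delta,b+\delta]$.
\end{proof}

We now add up the equations, always starting from the nearer end of the chain:
\[
G_0=-\sum_{j=1}^kF_j,\qquad
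G_i=\begin{cases}
-\sum_{j\le i}F_j,&1\le i\le k/2,\\[2pt]
\phantom{-}\sum_{j>i}F_j,&k/2<i<k.
\end{cases}
\]
If $G_0=\dots=G_{k-1}=0$, then all partial sums of the $F_j$ vanish, and
\eqref{system} holds.

\begin{lemma}\label{diagonal}
Let $\kappa=H'(b)-H'(0)>0$. Uniformly on $\cB$,
\[
G_0=B\kappa\,\big(s_1+O(\eta)\big),\qquad
G_i=\alpha\omega_i\,\big(\lambda_i-1+o(1)\big)\quad(1\le i<k).
\]
\end{lemma}

\begin{proof}
Put $K_j=T_j+BH(s_1+\xi_j)$ for $0\le j\le k$. By Lemma \ref{admissible} and the
mean value theorem,
\[
B\big(H(s_1+\xi_j)-H(s_1+\xi_{j-1})\big)=\beta\ve^2\big(H'(s_j)+O(\eta)\big).
\]
So Lemma \ref{balance} reads
\[
F_j=K_{j-1}-K_j+O(\ve^2\eta).
\]
Summing over all $j$, and using $H(b)=H(0)$ and $s_1^2\le\eta$, we obtain
\[
G_0=B\big(H(s_1+b)-H(s_1)+O(\eta)\big)=B\kappa\big(s_1+O(\eta)\big).
\]
For $1\le i<k$, let $e=0$ if $i\le k/2$ and $e=b$ otherwise. Then
$B|e-\xi_i|=\beta\ve^2n_i$ and $H(e)=H(0)$. Summing the $n_i$ terms of $G_i$ gives
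\begin{align*}
G_i&=T_i-B\big(H(s_1+e)-H(s_1+\xi_i)\big)+O(\ve^2n_i\eta)\\
&=T_i-B\big(H(e)-H(\xi_i)\big)+O\big(B|e-\xi_i|\,|s_1|\big)+O(\ve^2n_i\eta)\\
&=T_i-\alpha\omega_i+O(\ve^2n_i\sqrt\eta).
\end{align*}
The last term is $o(\omega_i)$ by \eqref{omega}, and
$T_i=(\alpha+o(1))\lambda_i\omega_i$ by Lemma \ref{neck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
By Lemma \ref{diagonal}, the continuous map
\[
(s_1,\lambda_1,\dots,\lambda_{k-1})\longmapsto
\Big(s_1-\frac{G_0}{B\kappa},\ \lambda_1-\frac{G_1}{\alpha\omega_1},\ \dots,\
\lambda_{k-1}-\frac{G_{k-1}}{\alpha\omega_{k-1}}\Big)
\]
takes values of the form $(O(\eta),1+o(1),\dots,1+o(1))$. For small $\ve$ it
therefore sends $\cB$ into itself, and it has a fixed point by Brouwer's theorem.
At that point \eqref{system} holds, so $u_\ve(x)=u(x/\ve)$ solves \eqref{p}.
Moreover $s_1=O(\eta)$ and $\lambda_i=1+o(1)$. Together with Lemma
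\ref{admissible} and $B=(\beta+o(1))\ve/\ell$, this proves \eqref{position} and
\eqref{gaps}.

By \eqref{dist} and \eqref{cut}, we have $|w_i-w(z-P_i)|\le C\ve\ell^2$ on the
support of $w_i$. Off this support $|z-P_i|\ge3\ell$, so $w(z-P_i)\le C\ve^3$. Hence
\begin{equation}\label{euclid}
\sum_i|w_i-w(z-P_i)|\le C(\ve\ell^2+k\ve^3)=o(1),
\end{equation}
and \eqref{profile} follows from \eqref{nonlin}. Finally, let $V$ be the sum of the
Neumann projections of the spikes, in the variable $z$. Then
$\partial_\nu(u-V)=0$ and
\[
(\Delta-1)(u-V)=\sum_iw(z-P_i)^p-u^p.
\]
The right side is uniformly $o(1)$, by \eqref{inter}, \eqref{nonlin} and
\eqref{euclid}. By the maximum principle, so is $u-V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under $(H_1)$ the function $H$ is strictly convex on $[0,b]$ with equal end values,
so $(H_0)$ holds and Theorem \ref{precise} applies. By \eqref{position}, the set of
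centers $\gamma(s_i)$ converges to $\gamma$ in the Hausdorff distance. At distance
at least $r>0$ from all the centers, \eqref{profile} gives
$u_\ve\le k\,w(r/\ve)+o(1)=o(1)$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{linear}}

The map
\[
(\phi,c)\longmapsto\Big(\cL\phi-\sum_ic_iZ_i,\ \Big(\int_{\Omega_\ve}\phi Z_i\Big)_i\Big)
\]
from $X\times\R^k$ to $L^4(\Omega_\ve)\times\R^k$ is a compact perturbation of the
isomorphism $(\phi,c)\mapsto(\Delta\phi-\phi,c)$. By the Fredholm alternative, it is
enough to prove the a priori estimate for solutions of \eqref{lin}.

The $Z_i$ have disjoint supports. Testing \eqref{lin} with $Z_i$ gives
\[
c_i\int_{\Omega_\ve}Z_i^2=\int_{\Omega_\ve}(\phi\,\cL Z_i-fZ_i),\qquad\text{so}\qquad
|c_i|\le C(\|\phi\|_*+\|f\|_*).
\]
The boundaries $\partial\Omega_\ve$ are uniformly smooth and $d$ is $1$-Lipschitz.
Local elliptic estimates therefore give, for every $z\in\overline\Omega_\ve$,
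\begin{equation}\label{local}
\|\phi\|_{W^{2,4}(B_1(z)\cap\Omega_\ve)}+\|\phi\|_{C^{1,1/2}(B_1(z)\cap\Omega_\ve)}
\le Ce^{-\mu d(z)}(\|\phi\|_*+\|f\|_*).
\end{equation}
It only remains to show that $\|\phi\|_*\le C\|f\|_*$.

Suppose this fails. Then along a sequence $\ve\to0$ there are configurations in
$\Lambda$ and solutions of \eqref{lin} with $\|\phi\|_*=1$ and $\|f\|_*\to0$. Choose
$z_\ve\in\overline\Omega_\ve$ with $|\phi(z_\ve)|=e^{-\mu d(z_\ve)}$. After passing
to subsequences, one of two cases occurs.

\medskip
\noindent\emph{Case 1: $d(z_\ve)$ is bounded.} Let $P_i$ be a center nearest to
$z_\ve$. By \eqref{local}, the functions $\phi(\sigma+q_i,t)$ converge in
$C^1_{\rm loc}(\overline{\R^2_+})$ to some $\psi\not\equiv0$ with $\psi_t=0$ at $t=0$,
and $c_i\to\bar c$. The even extension of $\psi$ satisfies
\[
\Delta\psi-\psi+pw^{p-1}\psi=\bar c\,\zeta\quad\text{in }\R^2,\qquad
|\psi|\le e^{-\mu|y|},\qquad\int_{\R^2}\psi\zeta=0.
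\]
In particular $\psi\in H^2(\R^2)$. Testing with $\partial_1w$ gives $\bar c=0$. By
\eqref{nondeg} and evenness in $t$, the function $\psi$ is a multiple of
$\partial_1w$. Orthogonality to $\zeta$ then forces $\psi=0$, a contradiction.

\medskip
\noindent\emph{Case 2: $d(z_\ve)\to\infty$.} The functions
$e^{\mu d(z_\ve)}\phi(z_\ve+z)$ are bounded by $e^{\mu|z|}$, and their domains
converge to the plane or to a half plane. On bounded sets, $U(z_\ve+z)\to0$ and all
$Z_i(z_\ve+z)$ eventually vanish. By \eqref{local} we can pass to a limit, which
satisfies the Neumann condition in the case of a half plane. After reflecting it in
that case, we obtain $\psi$ with
\[
\Delta\psi=\psi\quad\text{in }\R^2,\qquad|\psi(0)|=1,\qquad|\psi(z)|\le Ce^{\mu|z|}.
\]
The mean of $\psi$ over the circle $|z|=r$ is a regular radial solution of the same
equation. It therefore equals $\psi(0)I_0(r)$, where $I_0(r)\sim e^r/\sqrt{2\pi r}$
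is the modified Bessel function. Since $\mu<1$, this contradicts the bound on
$\psi$. \qed

\end{document}
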